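\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\DeclareMathOperator{\wt}{wt}

\title{Connection events in planar random forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study connection events in the arboreal gas and in the random-cluster model with $q<1$. We prove the positive correlation conjecture of \c{C}i\c{c}eksiz and Ravichandran for planar graphs with arbitrary edge weights when three of the four terminals lie on a face. For general graphs the conjecture remains open, and we show that it is equivalent to a version with a subexponential loss.
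\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Harris's inequality \cite{Harris} states that increasing events in independent percolation are positively correlated. Its extension to the random-cluster model with $q\geq1$ underlies most of the theory of that model \cite{Grimmett}. The extension is false for $q<1$ and for random forests. Correlations in these models have been studied by Kahn \cite{Kahn}, Pemantle \cite{Pemantle}, Grimmett--Winkler \cite{GW}, Ayyer--Linusson--Ravichandran \cite{ALR}, \c{C}i\c{c}eksiz--Ravichandran \cite{CR}, Purbhoo \cite{Purbhoo}, and others.

\subsection{Random forests}
Let $G=(V,E)$ be a finite graph with edge weights $w_e>0$. Loops and parallel edges are allowed. For $\omega\subset E$, let $k(\omega)$ be the number of components of $(V,\omega)$, and let $\nu(\omega)=|\omega|-|V|+k(\omega)$ be its cycle rank. Throughout, we fix $0\leq q<1$, put $t=1-q$, and define
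\[
\wt(\omega)=q^{\nu(\omega)}\prod_{e\in\omega}w_e,\qquad
Z_G=\sum_{\omega\subset E}\wt(\omega),\qquad
\PP_G(\omega)=\frac{\wt(\omega)}{Z_G},
\]
with $0^0=1$. For $q=0$ this is the weighted random forest, or \emph{arboreal gas}. For $q>0$ it is the random-cluster measure, proportional to $q^{k(\omega)}\prod_{e\in\omega}v_e$ with $v_e=qw_e$.

\begin{conjecture}[\cite{GW,Kahn}]\label{conj:edges}
For $q=0$ and distinct edges $e,f$, the events $e\in\omega$ and $f\in\omega$ are negatively correlated.
\end{conjecture}

Br\"and\'en and Huh \cite{BH} proved this up to a factor of $2$, which Leake and Li \cite{LL} lowered to $4/3$. Purbhoo \cite{Purbhoo} proved it for adjacent edges. The adjacent case for $0<q<1$, and its planar dual for two edges of a face, appear in \cite{RC}. We recall the statement that we need in Theorem~\ref{thm:adjacent}.

\subsection{Connection events}
Write $a\con b$ for the event that $a$ and $b$ lie in the same component of $\omega$. It is expected that Harris's inequality survives for these events.

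\begin{conjecture}[\cite{CR}]\label{conj:connections}
For $q=0$ and any vertices $a,b,c,d$,
\[
\PP_G(a\con b,\ c\con d)\geq\PP_G(a\con b)\,\PP_G(c\con d).
\]
\end{conjecture}

The case of two pairs with a common vertex was raised in \cite[Section 7]{ALR}. In \cite{CR} the inequality is established at high fugacity. Our first result holds for all weights and all $0\leq q<1$.

\begin{theorem}[Theorem~\ref{thm:face}]\label{thm:intro-face}
Let $G$ be a plane graph. Suppose that $a,b,c$ lie on a common face, and let $d$ be any vertex. Then
\[
\PP_G(a\con b,\ c\con d)\geq\PP_G(a\con b)\,\PP_G(c\con d).
\]
\end{theorem}

Theorem~\ref{thm:face} gives the corresponding inequality for any number of connection events, and for their complements.

\subsection{Self-improvement}
Suppose that $a\neq b$ and $c\neq d$. Let $A=\{a\con b\}$ and $B=\{c\con d\}$, and define the \emph{crossing event}
\[
J=\{a\ncon b\}\cap\bigl(\{a\con c,\ b\con d\}\cup\{a\con d,\ b\con c\}\bigr).
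\]
Its role in the two conjectures was identified in \cite{CR}. We show that, when the error is measured against $\PP_G(J)$, a very weak form of Conjecture~\ref{conj:connections} implies a strong one.

\begin{theorem}[Corollary~\ref{cor:equivalence}]\label{thm:intro-equiv}
The following statements, each quantified over all weighted graphs and all terminals, are equivalent:
\begin{enumerate}
\item $\PP_G(A)\PP_G(B)\leq\PP_G(A\cap B)$;
\item $\PP_G(A)\PP_G(B)\leq\PP_G(A\cap B)+C(|E|)\,\PP_G(J)$ for some function $C(n)=e^{o(n)}$, which may depend on the set of values taken by the weights;
\item $\PP_G(A)\PP_G(B)\leq(1-\PP_G(J))\,\PP_G(A\cap B)$, and
\[
\PP_G(A\cap B)\leq\PP_G(A)\PP_G(B)+\frac{2}{1-q}\,\PP_G(J).
\]
\end{enumerate}
\end{theorem}

The first inequality in (3) says that $A$ and $B$ remain positively correlated after conditioning on the complement of $J$. For independent percolation it follows from the four functions theorem \cite{AD}; see also van den Berg--Kahn \cite{BK}. For planar rectangles we obtain it unconditionally.

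\begin{theorem}[Corollary~\ref{cor:rectangle}]\label{thm:intro-rectangle}
Let $G$ be embedded in a disk, with distinct vertices $a,b,d,c$ on the boundary in this cyclic order. Then
\[
\PP_G(A)\PP_G(B)\leq(1-\PP_G(J))\,\PP_G(A\cap B).
\]
\end{theorem}

These results fall short of settling Conjecture~\ref{conj:connections}. We do not prove it for nonplanar graphs, or for four terminals in general position in a planar graph. We prove no new case of Conjecture~\ref{conj:edges}.

\section{Background}\label{sec:background}
In this section, we translate known results on edge correlations into monotonicity statements for $\pi_G(a,b):=\PP_G(a\con b)$.

\subsection{Deletion and contraction}
Let $g$ be an edge that is not a loop. Then $0<\PP_G(g\in\omega)<1$. The conditional law of $\omega\setminus g$ is $\PP_{G/g}$ given $g\in\omega$, and is $\PP_{G\setminus g}$ given $g\notin\omega$. We use the same name for a vertex and for its image in $G/g$. A loop is independent of all other edges and does not affect connectivity, so loops may be deleted.

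\begin{lemma}\label{lem:virtual}
Let $G+e$ be obtained from $G$ by adding an edge $e=ab$, and let $g$ be an edge of $G$ that is not a loop. Then $e$ and $g$ are negatively correlated under $\PP_{G+e}$ if and only if
\begin{equation}\label{eq:monotone}
\pi_{G/g}(a,b)\geq\pi_{G\setminus g}(a,b).
\end{equation}
\end{lemma}
\begin{proof}
Adding $e$ to $\omega$ raises the cycle rank by one if $a\con b$, and leaves it unchanged otherwise. Hence
\[
\frac{\PP_{G+e}(e\in\omega)}{\PP_{G+e}(e\notin\omega)}=w_e\bigl(1-t\,\pi_G(a,b)\bigr).
\]
The right hand side is strictly decreasing in $\pi_G(a,b)$. Apply this formula to $G/g$ and to $G\setminus g$.
\end{proof}

Note that \eqref{eq:monotone} involves neither $w_e$ nor $w_g$.

\subsection{Adjacent and cofacial edges}
The following is the only correlation inequality that we take from the literature.

\begin{theorem}[Theorem 1.3 of \cite{RC}]\label{thm:adjacent}
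Let $0<q<1$. In the random-cluster model on a finite simple graph with all $v_e$ equal to the same positive number, any two distinct edges with a common endpoint are negatively correlated.
\end{theorem}

We need arbitrary weights. The passage to this setting uses the standard series, parallel and duality rules \cite{Sokal}. The consequence for cofacial edges was pointed out in \cite{RC}.

\begin{prop}\label{prop:monotone}
Let $a\neq b$, and let $g$ be an edge of $G$ that is not a loop. Then \eqref{eq:monotone} holds in each of the following cases:
\begin{enumerate}
\item $g$ is incident to $a$ or to $b$;
\item $G+e$, where $e=ab$, has a plane embedding with $e$ and $g$ on a common face.
\end{enumerate}
\end{prop}
\begin{proof}
For fixed weights $w$, both sides of \eqref{eq:monotone} are continuous in $q\in[0,1)$, since every partition function is at least $1$. So we may assume that $q>0$.

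(1) If $g$ joins $a$ to $b$, then the left hand side equals $1$. Otherwise, delete all loops and fix $\varepsilon>0$. Replace each edge $h\neq g$ of $G$ by $n_h$ internally disjoint paths of length two, and give every edge of the new graph the weight $v=\varepsilon$. The new graph remains simple when $e$ is added. By Theorem~\ref{thm:adjacent} and Lemma~\ref{lem:virtual}, it satisfies \eqref{eq:monotone}.

For the law of the connections among the original vertices, the $n_h$ paths are equivalent to a single edge of weight $v_h'$, where
\[
1+v_h'=\Bigl(1+\frac{\varepsilon^2}{q+2\varepsilon}\Bigr)^{n_h}.
\]
Choose the least $n_h$ for which $v_h'\geq v_h$. Then $v_h'\to v_h$ as $\varepsilon\to0$. Since \eqref{eq:monotone} does not involve the weight of $g$, it holds for $G$ in the limit.

(2) Different components of $G+e$ are independent, so we may assume that $G+e$ is connected. The duals of the edges outside $\omega$ form a random-cluster configuration on $(G+e)^*$, with the same $q$ and with weights $q/v_h$. The edges $e^*$ and $g^*$ have a common endpoint. If one of them is a loop, they are independent. Otherwise they are negatively correlated, by part (1) and Lemma~\ref{lem:virtual}. Complementing two events preserves their covariance, so $e$ and $g$ are negatively correlated. Now apply Lemma~\ref{lem:virtual}.
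\end{proof}

\section{Connection events along a face}\label{sec:face}
We condition on one edge at a time, as in the usual proof of Harris's inequality. As in the argument of Feder and Mihail \cite{FM}, the edge has to be chosen anew in each minor.

\subsection{Rooted planar networks}
\begin{defin}
A \emph{rooted planar network} is a triple $(G,U,o)$, where $G$ is a weighted graph, $o\in U\subset V$, and $G$ has a plane embedding with all vertices of $U$ on one face. A pair of vertices $(x,y)$ is \emph{admissible} if $x,y\in U$, or if $o\in\{x,y\}$.
\end{defin}

The embedding condition is equivalent to the planarity of the graph obtained by joining a new vertex to every vertex of $U$. It is therefore preserved by deletion and contraction. Admissible pairs remain admissible under these operations.

\begin{lemma}\label{lem:good-edge}
Let $(G,U,o)$ be a rooted planar network without loops, in which $o$ is not isolated. Then there is an edge $g$ such that
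\[
\pi_{G/g}(x,y)\geq\pi_{G\setminus g}(x,y)
\]
for all admissible pairs $(x,y)$ simultaneously.
\end{lemma}
\begin{proof}
Fix an embedding with $U$ on the face $F$. Some corner at $o$ belongs to $F$, and we let $g$ be an edge bounding that corner. Thus $g$ is incident both to $o$ and to $F$.

The inequality is trivial if $x=y$. If $o\in\{x,y\}$, it follows from Proposition~\ref{prop:monotone}(1). If $x,y\in U$, draw a new edge $e=xy$ inside $F$. It divides $F$ into at most two faces, each incident to $e$. One of them is incident to $g$, so Proposition~\ref{prop:monotone}(2) applies.
\end{proof}

We also use a form of Chebyshev's sum inequality.

\begin{lemma}\label{lem:chebyshev}
If $0\leq\theta\leq1$ and $r_i\geq s_i\geq0$ for $1\leq i\leq\ell$, then
\[
\theta\prod_ir_i+(1-\theta)\prod_is_i\geq\prod_i\bigl(\theta r_i+(1-\theta)s_i\bigr).
\]
\end{lemma}
\begin{proof}
For $\ell=2$ the difference of the two sides is $\theta(1-\theta)(r_1-s_1)(r_2-s_2)$. For larger $\ell$, group the first $\ell-1$ factors together and use induction.
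\end{proof}

\subsection{The correlation inequality}
\begin{theorem}\label{thm:face}
Let $(x_1,y_1),\ldots,(x_\ell,y_\ell)$ be admissible pairs in a rooted planar network $(G,U,o)$. Then
\begin{align}
\PP_G(x_i\con y_i\text{ for all }i)&\geq\prod_i\PP_G(x_i\con y_i),\label{eq:connected}\\
\PP_G(x_i\ncon y_i\text{ for all }i)&\geq\prod_i\PP_G(x_i\ncon y_i).\label{eq:disconnected}
\end{align}
\end{theorem}
\begin{proof}
We use induction on the number of edges. If there are none, all the events are deterministic and equality holds. We may assume that $G$ has no loops.

Suppose that $o$ is isolated. Then each event involving $o$ is deterministic. If one of them is impossible, both sides vanish. Otherwise we discard these events. All remaining pairs lie in $U$, so we may move the root to any vertex of $U$. If every vertex of $U$ is isolated, equality holds. We may therefore assume that $o$ is not isolated.

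Let $g$ be the edge of Lemma~\ref{lem:good-edge}, and put
\[
\theta=\PP_G(g\in\omega),\qquad r_i=\pi_{G/g}(x_i,y_i),\qquad s_i=\pi_{G\setminus g}(x_i,y_i).
\]
Then $r_i\geq s_i$ and $\pi_G(x_i,y_i)=\theta r_i+(1-\theta)s_i$. Conditioning on $g$ and applying the induction hypothesis to $G/g$ and $G\setminus g$, we get
\[
\PP_G(x_i\con y_i\text{ for all }i)\geq\theta\prod_ir_i+(1-\theta)\prod_is_i.
\]
Lemma~\ref{lem:chebyshev} gives \eqref{eq:connected}. For \eqref{eq:disconnected}, apply the same lemma to $1-s_i\geq1-r_i$, with $1-\theta$ in place of $\theta$.
\end{proof}

Theorem~\ref{thm:intro-face} is the case $U=\{a,b,c\}$ and $o=c$, with the pairs $(a,b)$ and $(c,d)$.

\begin{remark}
If Conjecture~\ref{conj:edges} holds, then for $q=0$ every edge that is not a loop satisfies \eqref{eq:monotone} for every pair. The same induction then proves Conjecture~\ref{conj:connections} for all graphs.
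\end{remark}

Theorem~\ref{thm:face} does not extend to all increasing functions of the partition of $U$ into components.

\begin{ex}
Let $G$ be the cycle on $1,2,3,4$, with unit weights and $q=0$. It has $15$ forests. The events $\{1\con2\}\cup\{1\con4\}$ and $\{3\con2\}\cup\{3\con4\}$ each contain $11$ forests, and their intersection contains $8$. Since $8\cdot15<11^2$, they are strictly negatively correlated.
\end{ex}

\section{Transfer matrices of two-ports}\label{sec:transfer}
In this section, we prove Theorems~\ref{thm:intro-equiv} and~\ref{thm:intro-rectangle} by a tensor power argument. Planarity is not assumed until Corollary~\ref{cor:rectangle}.

\subsection{Composition}
\begin{defin}
A \emph{two-port} $N=(G;a,b;c,d)$ is a weighted graph with vertices $a\neq b$ and $c\neq d$. The \emph{composition} $N_1N_2$ is obtained from the disjoint union of $N_1$ and $N_2$ by identifying $c_1$ with $a_2$, and $d_1$ with $b_2$. Its terminals are $(a_1,b_1;c_2,d_2)$.
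\end{defin}

For a two-port $N$, write $Z(N)=Z_G$ and
\[
\alpha=\PP_G(A),\quad\beta=\PP_G(B),\quad\gamma=\PP_G(A\cap B),\quad j=\PP_G(J),\quad m=j-t(\gamma-\alpha\beta).
\]
We identify events with their indicator functions. Note that $JA=JB=0$.

The number $m$ is a normalized Rayleigh difference, as observed in \cite{CR}. Indeed, after adding edges $e=ab$ and $f=cd$ we have
\[
\frac{Z_{G+e+f}}{Z_G}=1+w_e(1-t\alpha)+w_f(1-t\beta)+w_ew_f\,\EE_G\bigl[(1-tA)(1-tB)-tJ\bigr].
\]
The product of the coefficients of $w_e$ and $w_f$, minus the coefficient of $w_ew_f$, equals $tm$. Thus Conjecture~\ref{conj:edges} says that $m\geq0$, while Conjecture~\ref{conj:connections} says that $m\leq j$.

Define the \emph{transfer matrix}
\[
T(N)=\begin{pmatrix}1&-t\beta\\ \alpha&j-t\gamma\end{pmatrix},
\]
so that $\det T(N)=m$.

\begin{prop}\label{prop:multiplicative}
The matrix $Z(N)T(N)$ and the number $Z(N)j(N)$ are multiplicative under composition.
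\end{prop}
\begin{proof}
Let $\omega=\omega_1\sqcup\omega_2$ be a configuration of $N_1N_2$. The gluing raises the cycle rank by one if the two identified vertices are connected in both $\omega_1$ and $\omega_2$, and by zero otherwise. Hence
\[
\wt(\omega)=\kappa\,\wt(\omega_1)\wt(\omega_2),\qquad\kappa=1-tB_1A_2.
\]
The vertices $a_1,b_1$ are connected in $\omega$ but not in $\omega_1$ exactly when $J_1$ and $A_2$ both occur. The analogous statement holds for $c_2,d_2$. Two different components joining $\{a_1,b_1\}$ to $\{c_2,d_2\}$ must contain one identified vertex each. Therefore
\[
A=A_1+J_1A_2,\qquad B=B_2+B_1J_2,\qquad J=J_1J_2.
\]
Since $\kappa=1$ whenever $J_1$ or $J_2$ occurs, we have $\kappa J=J_1J_2$ and
\begin{align*}
\kappa A&=A_1+(J_1-tA_1B_1)A_2,\\
\kappa B&=B_2+B_1(J_2-tA_2B_2),\\
\kappa AB&=A_1B_2-tA_1B_1A_2B_2+A_1B_1J_2+J_1A_2B_2.
\end{align*}
These identities say that
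\[
\kappa\begin{pmatrix}1&-tB\\A&J-tAB\end{pmatrix}
=\begin{pmatrix}1&-tB_1\\A_1&J_1-tA_1B_1\end{pmatrix}
\begin{pmatrix}1&-tB_2\\A_2&J_2-tA_2B_2\end{pmatrix}.
\]
Multiply this identity and $\kappa J=J_1J_2$ by $\wt(\omega_1)\wt(\omega_2)$, and sum over $\omega_1,\omega_2$.
\end{proof}

\subsection{Powers of a two-port}
Fix $N$, and let $\alpha_k,\beta_k,\gamma_k,j_k,m_k$ be the quantities attached to the $k$-fold composition $N^k$.

\begin{theorem}\label{thm:power}
Suppose that $\alpha_k\beta_k-\gamma_k\leq C_kj_k$ for all $k\geq1$, where $C_k\geq0$ and $\limsup C_k^{1/k}\leq1$. Then
\[
|m|\leq j\qquad\text{and}\qquad\alpha\beta\leq(1-j)\gamma.
\]
\end{theorem}
\begin{proof}
Let $T=T(N)$ and $z_k=Z(N^k)/Z(N)^k$, with $z_0=1$. By Proposition~\ref{prop:multiplicative},
\[
z_k=(T^k)_{11},\qquad j_k=\frac{j^k}{z_k},\qquad m_k=\frac{m^k}{z_k^2}.
\]
We have $z_k\geq j^k$ because $j_k\leq1$, and $z_k\leq1$ because every gluing factor $\kappa$ is at most $1$. Thus $\Lambda:=\limsup z_k^{1/k}$ satisfies $j\leq\Lambda\leq1$.

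The hypothesis gives $m_k\leq(1+tC_k)j_k$, that is,
\[
m^k\leq(1+tC_k)\,j^kz_k.
\]
Taking $k$-th roots along even $k$, we obtain
\begin{equation}\label{eq:second-eigenvalue}
|m|\leq j\Lambda\leq j.
\end{equation}
This is the first assertion. If $j=0$, then $m=0$, so $\gamma=\alpha\beta$ and the second assertion holds as well.

Now let $j>0$, so that $\Lambda>0$. The series
\[
\sum_{k\geq0}z_kx^k=\bigl((I-xT)^{-1}\bigr)_{11}
\]
has nonnegative coefficients and radius of convergence $1/\Lambda$. By Pringsheim's theorem it is singular at $x=1/\Lambda$, so $\Lambda$ is an eigenvalue of $T$. The other eigenvalue is $m/\Lambda$. By \eqref{eq:second-eigenvalue} we have $m/\Lambda\leq j\leq\Lambda$, so $j$ lies between the two eigenvalues. Consequently
\[
0\geq\det(jI-T)=\det\begin{pmatrix}j-1&t\beta\\-\alpha&t\gamma\end{pmatrix}
=t\bigl(\alpha\beta-(1-j)\gamma\bigr),
\]
and the second assertion follows since $t>0$.
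\end{proof}

\begin{cor}\label{cor:equivalence}
The three statements in Theorem~\ref{thm:intro-equiv} are equivalent.
\end{cor}
\begin{proof}
The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are immediate. Assume (2), and let $N$ be a two-port. Then $N^k$ has $k|E|$ edges and the same set of weight values as $N$. So Theorem~\ref{thm:power} applies with $C_k=C(k|E|)$. It gives the first inequality of (3), and the bound $m\geq-j$ is the second.
\end{proof}

In particular, Conjecture~\ref{conj:connections} implies the weak form $m\geq-j$ of Conjecture~\ref{conj:edges}.

\begin{cor}\label{cor:rectangle}
If $G$ is embedded in a disk with distinct vertices $a,b,d,c$ on the boundary in this cyclic order, then $\alpha\beta\leq(1-j)\gamma$.
\end{cor}
\begin{proof}
Draw $G$ in a rectangle, meeting its boundary only at the four corners, with $a,c$ at the top and $b,d$ at the bottom. Placing $k$ copies side by side gives a plane embedding of $N^k$ with all four terminals on the outer face. By Theorem~\ref{thm:face}, we have $\alpha_k\beta_k\leq\gamma_k$. Now apply Theorem~\ref{thm:power} with $C_k=0$.
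\end{proof}

\begin{ex}
Let $G$ be the tree with edges $ax,cx,xy,by,dy$. Its edges are independent. Let $xy$ be present with probability $r$, and each other edge with probability $p$. Then
\[
\alpha=\beta=p^2r,\qquad\gamma=p^4r,\qquad j=p^4(1-r).
\]
Here $\alpha\beta/\gamma=r$, and $1-j\to r$ as $p\to1$. Hence the factor $1-j$ in Corollary~\ref{cor:rectangle} cannot be replaced by a smaller continuous function of $j$.
\end{ex}

\end{document}
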